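# Counting fixed points by preimages: a short proof of the Carvalho–Rodrigues–Varandas theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Rodrigues and Varandas proved that the entropy of a finitely generated semigroup of Ruelle-expanding maps is the growth rate of its periodic points. We derive this from one estimate: for every word of length $n$, the sum of a Lipschitz function over the fixed points and its sum over a fibre differ by $O(\rho^n)$ times the degree. The estimate needs only the contraction principle and a partition of unity. We also give self-contained proofs of their other two main theorems, on the zeta function and on stationary and maximal entropy measures. We use no specification property, Markov partition or Ruelle–Perron–Frobenius theorem.

## 1. Statements and earlier work

Let $(M,d)$ be a compact connected metric space with more than one point. A continuous map $g:M\to M$ is *Ruelle-expanding* if there are $c,r>0$ and $0<\rho<1$ such that:

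- **(E1)** distinct points with the same image are more than $c$ apart;
- **(E2)** if $g(y)=x$, there is a $\rho$-Lipschitz map $\varphi$ from the open ball $B(x,r)$ to $M$ with $\varphi(x)=y$ and $g\circ\varphi=\mathrm{id}$.

Fix such maps $g_1,\dots,g_p$, and let $S$ be the semigroup action they generate. Choose constants valid for all of them, with $2r\le c$.

For a word $w=i_1\dots i_n$, put $|w|=n$ and $g_w=g_{i_n}\circ\dots\circ g_{i_1}$. Let $d_w(y,y')$ be the maximum of $d(g_uy,g_uy')$ over all prefixes $u$ of $w$, including the empty word and $w$. Let $s(w,\varepsilon)$ be the largest size of a set whose points are more than $\varepsilon$ apart for $d_w$. Following [Bu, CRV], define

$$h_{\rm top}(S)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log\Big(p^{-n}\sum_{|w|=n}s(w,\varepsilon)\Big),$$

$$N_n=p^{-n}\sum_{|w|=n}\#\operatorname{Fix}g_w,\qquad \zeta_S(z)=\exp\sum_{n\ge1}\frac{N_n}{n}z^n,$$

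$$\mathbf L_nf(x)=p^{-n}\sum_{|w|=n}\ \sum_{g_wy=x}f(y),\qquad \operatorname{sp}(\mathbf L)=\limsup_{n\to\infty}\|\mathbf L_n1\|_\infty^{1/n}.$$

We will see that $\deg g_i=\#g_i^{-1}(x)$ does not depend on $x$. Put $D=\sum_i\deg g_i$ and $\lambda=D/p$.

**Theorem A.** *We have*
$$0<h_{\rm top}(S)=\lim_{n\to\infty}\frac1n\log N_n=\log\operatorname{sp}(\mathbf L)=\log\lambda .$$
*Moreover, $N_n=\lambda^n(1+O(\rho^n))$.*

**Theorem B.** *The function $\zeta_S$ is rational, and its radius of convergence is $e^{-h_{\rm top}(S)}$.*

A probability $\nu$ on $M$ is *stationary* if $\nu=\frac1p\sum_i(g_i)_*\nu$. The skew product on $X=\{1,\dots,p\}^{\mathbb N}\times M$ is $F(i\omega,y)=(\omega,g_iy)$. In [CRV], the *measure of maximal entropy of $S$* is the projection to $M$ of the measure of maximal entropy of $F$.

**Theorem C.** *(i) The map $F$ has a unique measure of maximal entropy, and its entropy is $\log D$. Its projection $\nu_0$ to $M$ satisfies, for every $x\in M$,*
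$$\nu_0=\lim_{n\to\infty} D^{-n}\sum_{|w|=n}\ \sum_{g_wy=x}\delta_y=\lim_{n\to\infty} D^{-n}\sum_{|w|=n}\ \sum_{a\in\operatorname{Fix}g_w}\delta_a$$
*in the weak-star topology. On Lipschitz functions both errors are $O(\rho^n)$.*

*(ii) If $M$ is a Riemannian manifold and the $g_i$ are $C^2$ expanding maps, there is a unique absolutely continuous stationary probability. Its density is positive and Lipschitz.*

These statements contain Theorems A, B and C of [CRV], with three evident corrections to the January 2016 version. That version omits the logarithm before $\operatorname{sp}$, does not exclude the one-point space, and drops a factor $p^{-n}$ in the periodic point limit.

### Previous proofs

The proofs in [CRV] rest on substantial earlier results.

| Result | Ingredients in [CRV] | Ingredients here |
|---|---|---|
| A | Three theorems of Rodrigues–Varandas [RV] (periodic orbital specification, entropy at a fixed scale, a lower bound for periodic growth); strong expansiveness; a variant of Fekete's lemma | The contraction principle and a partition of unity |
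| B | The skew product and the rationality theorem for one map, proved in [CM] by shadowing, Markov covers and symbolic coding, after Manning [Ma] | The contraction principle and $\det(I-T)=0$ for a stochastic matrix $T$ |
| C | The Ruelle–Perron–Frobenius theorem; equidistribution of periodic points of $F$; the theory of random expanding maps, including [Ba] | The estimates proved for A; the Kolmogorov–Sinai theorem; disintegration of measures; Arzelà–Ascoli |

The recent preprint [LP, Theorem D] extends the formulas of Theorem A to $\ell^p$ entropies. Its proof was not available to me, so the table does not cover it.

### What is new

The main contribution is the direct proof of Proposition 2 and its use in place of specification and thermodynamic formalism. It gives at once the growth of periodic points, the existence of the limit, the leading pole of $\zeta_S$ and the equidistribution of periodic points. It also gives exponential error terms, which are not in [CRV]. The entire proof of Theorem A is Section 2.

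The last step of the proof of Theorem A in [CRV] uses $\#\operatorname{Fix}g=\deg g$, which fails for the doubling map. Proposition 2 supplies the correct substitute.

The individual devices have precedents.

- Lemma 1 and the count of separated sets are standard; see [CM].
- Producing periodic points from contracting inverse branches is classical; see Lyubich [Ly].
- The alternating sum in Section 3 is Manning's idea [Ma], and replacing Markov partitions by a cover by balls is Ruelle's [Ru]. Section 3 reduces that construction to a finite-dimensional identity for each word.
- Section 4 adapts arguments of Ledrappier [Le], Krzyżewski–Szlenk [KS] and Lasota–Yorke [LY].

No result of these papers is assumed.

## 2. Proof of Theorem A

### Inverse branches

**Lemma 1.** *Let $|w|=n\ge1$ and $x\in M$. There are maps $\varphi_y:B(x,r)\to M$, indexed by $y\in g_w^{-1}(x)$, such that $\varphi_y(x)=y$ and:*

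*(a) $g_u\circ\varphi_y$ is $\rho^{\,n-|u|}$-Lipschitz for every prefix $u$ of $w$;*

*(b) for each $x'\in B(x,r)$, the map $y\mapsto\varphi_y(x')$ is a bijection from $g_w^{-1}(x)$ onto $g_w^{-1}(x')$;*

*(c) every fixed point of a $\varphi_y$ is fixed by $g_w$, and every fixed point of $g_w$ in $B(x,r)$ is fixed by exactly one $\varphi_y$.*

*Proof.* For $n=1$, take the maps in (E2). If $\varphi_y(x')=\varphi_{y'}(x')$, then $d(y,y')<2r\le c$, so $y=y'$. Thus the map in (b) is injective. Fibres are finite by (E1) and compactness. Exchanging $x$ and $x'$ shows that the two fibres have the same size, which proves (b).

For longer words, compose these branches. This is possible because each sends $B(x,r)$ into $B(y,r)$, and it gives (a) and (b). Part (c) follows from (b). ∎

By (b) and connectedness, $\deg w:=\#g_w^{-1}(x)$ is independent of $x$. It is the product of the degrees of the letters, so
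$$\sum_{|w|=n}\deg w=D^n. \tag{1}$$

Cover $M$ by finitely many open balls of radius $r/2$. Their intersection graph is connected. Hence there is $\ell$ such that any two points of $M$ are joined by a chain of at most $\ell$ steps, each shorter than $r$. Define
$$Q_wf(x)=\frac1{\deg w}\sum_{g_wy=x}f(y).$$
Applying Lemma 1 to each step of a chain gives, with $\operatorname{osc}=\sup-\inf$,
$$\operatorname{osc}Q_wf\le \ell r\rho^{|w|}\operatorname{Lip}f. \tag{2}$$

It follows that every $\deg g_i\ge2$, and so $\lambda\ge2$. Indeed, if $g_i$ were bijective, then $Q_{i^n}f=f\circ g_i^{-n}$ would have the same oscillation as $f$ for all $n$. This contradicts (2) for the nonconstant function $f=d(\cdot,x)$.

### Fixed points and preimages

**Proposition 2.** *There is a constant $C$ such that, for every word $w$ of length $n\ge1$, every $x\in M$ and every Lipschitz $f:M\to\mathbb R$,*
$$\Big|\frac1{\deg w}\sum_{a\in\operatorname{Fix}g_w}f(a)-Q_wf(x)\Big|\le C\rho^n\big(\|f\|_\infty+\operatorname{Lip}f\big).$$
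*In particular, uniformly in $w$,*
$$\#\operatorname{Fix}g_w=(1+O(\rho^n))\deg w. \tag{3}$$

*Proof.* Suppose first that $\rho^n\le1/4$ and that $f$ vanishes outside $U=B(x,r/4)$. Let $K$ be the closed ball of radius $r/2$ about $x$, and put
$$Y=\{y\in g_w^{-1}(x):\varphi_y(K)\cap U\neq\emptyset\}.$$
Each set $\varphi_y(K)$ contains $y$ and has diameter at most $r\rho^n\le r/4$. So for $y\in Y$ the contraction $\varphi_y$ maps $K$ into itself. It has a unique fixed point $a_y\in K$, and $d(a_y,y)\le r\rho^n$.

By Lemma 1(c), the $a_y$ are distinct fixed points of $g_w$, and they include all those in $U$. Also, $Y$ includes all preimages of $x$ in $U$. Therefore
$$\Big|\sum_{a\in\operatorname{Fix}g_w}f(a)-\sum_{g_wy=x}f(y)\Big|=\Big|\sum_{y\in Y}\big(f(a_y)-f(y)\big)\Big|\le(\deg w)\,r\rho^n\operatorname{Lip}f.$$

By (2), we may replace $Q_wf(x)$ by the value of $Q_wf$ at any other point, at a cost of $\ell r\rho^n\operatorname{Lip}f$. So the estimate holds for every $x$ whenever $f$ vanishes outside some ball of radius $r/4$.

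For general $f$, fix a finite cover by balls $B(x_j,r/4)$. Dividing the functions $\max\{0,r/4-d(\cdot,x_j)\}$ by their sum gives a Lipschitz partition of unity $(\chi_j)$. Add the estimates for the functions $\chi_jf$.

Finally, only finitely many words have $\rho^n>1/4$. Each has finitely many fixed points, since $\operatorname{Fix}g_w\subset\operatorname{Fix}g_w^k$ for all $k\ge1$. Enlarging $C$ covers these words. ∎

### Entropy

Let $0<\varepsilon<r$, and choose a finite set $E$ such that the balls $B(x,\varepsilon/2)$, $x\in E$, cover $M$. Then for every $w$,
$$\deg w\le s(w,\varepsilon)\le\#E\cdot\deg w. \tag{4}$$
For the lower bound, take a fibre of $g_w$. By (E1), the orbits of two of its points are more than $c>\varepsilon$ apart just before they merge. For the upper bound, Lemma 1 shows that the sets $\varphi_y(B(x,\varepsilon/2))$, with $x\in E$ and $g_wy=x$, cover $M$ and have $d_w$-diameter at most $\varepsilon$.

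Now average over words and use (1). Formula (4) gives $h_{\rm top}(S)=\log\lambda\ge\log 2$. Formula (3) gives $N_n=\lambda^n(1+O(\rho^n))$. Finally $\mathbf L_n1=\lambda^n$, so $\operatorname{sp}(\mathbf L)=\lambda$. This proves Theorem A. ∎

**Remarks.** The error term in (3) cannot be improved in general. The doubling map has $\rho=1/2$, and its $n$th iterate has $2^n(1-\rho^n)$ fixed points.

Since (3) and (4) hold word by word, they also apply to other averages. For any $t>0$, the $t$-th power means over $|w|=n$ of $s(w,\varepsilon)$, $\#\operatorname{Fix}g_w$ and $\deg w$ all have exponential growth rate $\frac1t\log\big(\frac1p\sum_i(\deg g_i)^t\big)$.

## 3. Proof of Theorem B

By Theorem A,
$$(1-\lambda z)\zeta_S(z)=\exp\sum_{n\ge1}\frac{N_n-\lambda^n}{n}z^n$$
is holomorphic and nonzero for $|z|<1/(\rho\lambda)$. So $\zeta_S$ has a simple pole at $1/\lambda$, and its radius of convergence is $1/\lambda=e^{-h_{\rm top}(S)}$.

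To prove rationality, we round the inverse branches to a finite set.

**Rounding.** Put $\delta=r/3$. Choose a finite set $V\subset M$ and a map $q:M\to V$ with $d(q(y),y)\le(1-\rho)\delta$ for all $y$. The sets
$$V_x=\{v\in V:d(v,x)\le\delta\}$$
are nonempty.

Each $v\in V_{g_iy}$ has exactly one $g_i$-preimage $\tilde v$ within $\rho\delta$ of $y$. Set $t_{i,y}(v)=q(\tilde v)$. This point lies in $V_y$, because $\rho\delta+(1-\rho)\delta=\delta$. Composition defines, for all words, maps
$$t_{w,y}:V_{g_wy}\to V_y,\qquad t_{uw,y}=t_{u,y}\circ t_{w,g_uy}.$$
They satisfy
$$t_{w,\varphi_y(x')}(v)=t_{w,y}(v)\qquad\text{if }g_wy=x\text{ and }v\in V_x\cap V_{x'}. \tag{5}$$
For one letter, both sides equal $q(\varphi_y(v))$. This common value lies in $V_y\cap V_{\varphi_y(x')}$, so the general case follows by induction.

**The matrices.** For nonempty $\sigma\subset V$, put $K_\sigma=\{x:\sigma\subset V_x\}$. This set is compact, with diameter at most $2\delta<r$.

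Order $V$ and regard it as the basis of $\mathbb R^V$. For $\sigma=\{v_1<\dots<v_k\}$, write $e_\sigma=v_1\wedge\dots\wedge v_k$. On the span of those $e_\sigma$ with $\#\sigma=k$ and $K_\sigma\ne\emptyset$, define
$$A_{w,k}\,e_\sigma=\sum_{g_wy=x}t_{w,y}(v_1)\wedge\dots\wedge t_{w,y}(v_k),\qquad x\in K_\sigma.$$
By (5) and Lemma 1(b), the choice of base point $x$ does not matter. The term indexed by $y$ is either $0$ or $\pm e_\tau$ with $y\in K_\tau$. Using $y$ as the base point for that term shows that
$$A_{uw,k}=A_{u,k}A_{w,k}. \tag{6}$$

**Lemma 3.** *For every nonempty word $w$,*
$$\#\operatorname{Fix}g_w=\sum_{k=1}^{\#V}(-1)^{k-1}\operatorname{tr}A_{w,k}.$$

*Proof.* Fix $\sigma$ and $x\in K_\sigma$. The diagonal entry of $A_{w,k}$ at $e_\sigma$ is the sum of $\operatorname{sgn}(t_{w,y}|_\sigma)$ over those $y\in g_w^{-1}(x)$ for which $t_{w,y}$ permutes $\sigma$.

For such $y$ and any $x'\in K_\sigma$, formula (5) gives $\sigma=t_{w,\varphi_y(x')}(\sigma)\subset V_{\varphi_y(x')}$. Thus $\varphi_y$ maps $K_\sigma$ into itself and has a unique fixed point $a$ there. Conversely, each $a\in K_\sigma\cap\operatorname{Fix}g_w$ is fixed by exactly one $\varphi_y$. In both cases $t_{w,a}=t_{w,y}$ on $\sigma$, by (5).

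For $a\in\operatorname{Fix}g_w$, let $T_a$ be the $0$–$1$ matrix of the map $t_{w,a}:V_a\to V_a$. Its principal minor $\det T_a[\sigma]$ equals $\operatorname{sgn}(t_{w,a}|_\sigma)$ if $t_{w,a}$ permutes $\sigma$, and is $0$ otherwise. So the diagonal entry at $e_\sigma$ is
$$\sum_{a\in K_\sigma\cap\operatorname{Fix}g_w}\det T_a[\sigma].$$
Summing over $\sigma$, and using the expansion of $\det(I-T_a)$ in principal minors, we get
$$\sum_k(-1)^{k-1}\operatorname{tr}A_{w,k}=\sum_{a\in\operatorname{Fix}g_w}\ \sum_{\emptyset\ne\sigma\subset V_a}(-1)^{\#\sigma-1}\det T_a[\sigma]=\sum_{a\in\operatorname{Fix}g_w}\big(1-\det(I-T_a)\big).$$
Every column of $T_a$ sums to $1$, so $\det(I-T_a)=0$. ∎

Put $A_k=\frac1p\sum_iA_{i,k}$. Lemma 3 and (6) give $N_n=\sum_k(-1)^{k-1}\operatorname{tr}A_k^n$. For any square matrix $A$ we have $\exp\sum_n\operatorname{tr}(A^n)z^n/n=\det(I-zA)^{-1}$. Hence
$$\zeta_S(z)=\prod_{k=1}^{\#V}\det(I-zA_k)^{(-1)^k},$$
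which is rational. ∎

## 4. Proof of Theorem C

### (i) The measure of maximal entropy

**Construction.** Every point of $X$ has exactly $D$ preimages under $F$. Let $Rf(\xi)$ be the average of $f$ over $F^{-1}(\xi)$. By Lemma 1, $R$ acts on $C(X)$, and
$$R^nf(\omega,x)=\sum_{|w|=n}\frac{\deg w}{D^n}\,Q_w\big[f(w\omega,\cdot)\big](x). \tag{7}$$

Suppose that $f$ depends on finitely many symbols of $\omega$ and is Lipschitz in $x$. For large $n$, the right side of (7) does not depend on $\omega$. By (1) and (2), its oscillation is $O(\rho^n)$. Since $R$ averages, the intervals $[\min R^nf,\max R^nf]$ are nested. Hence $R^nf$ converges uniformly to a constant $\mu(f)$ lying in all of them.

Such functions are dense and $\|R\|=1$, so the convergence holds for every $f\in C(X)$. The limit $\mu$ is a probability measure, and it is the only one satisfying $\mu\circ R=\mu$. It is $F$-invariant because $R(f\circ F)=f$.

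**Equidistribution.** Let $\nu_0$ be the projection of $\mu$ to $M$. For Lipschitz $f$ on $M$, the same argument gives
$$\Big|\sum_{|w|=n}\frac{\deg w}{D^n}Q_wf(x)-\nu_0(f)\Big|\le\ell r\rho^n\operatorname{Lip}f.$$
This is the limit for preimages. Averaging Proposition 2 with the weights $\deg w/D^n$ gives the limit for periodic points, with the same rate. The total masses are bounded, so both limits extend to continuous $f$.

**Maximality and uniqueness.** We use the Kolmogorov–Sinai theorem in the following form [Wa, Chapter 4]. If $\mathcal P$ is a finite partition such that the $F^{-j}\mathcal P$, $j\ge0$, generate the Borel $\sigma$-algebra $\mathcal B$, then
$$h_\eta(F)=H_\eta(\mathcal P\mid F^{-1}\mathcal B)$$
for every invariant probability $\eta$.

Let $\mathcal P$ consist of the sets $\{\omega_1=i\}\times B$, where $B$ ranges over a finite Borel partition of $M$ into sets of diameter less than $r$.

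If $d(y,y')<r$ and $d(g_iy,g_iy')<r$, then (E1) forces $y'=\varphi_y(g_iy')$, so $d(y,y')\le\rho\,d(g_iy,g_iy')$. Thus two points with the same $\mathcal P$-itinerary up to time $n$ have $M$-coordinates within $r\rho^n$. They also share their first $n$ symbols. So $\mathcal P$ generates.

Let $\eta$ be an invariant probability. Disintegrate it along the fibres of $F$, writing $\eta=\int\eta_\xi\,d\eta(\xi)$ with $\eta_\xi$ a probability on the $D$-point set $F^{-1}(\xi)$. By (E1), $\mathcal P$ separates the points of each fibre. Therefore
$$h_\eta(F)=\int\Big(-\sum_{\xi'\in F^{-1}(\xi)}\eta_\xi(\xi')\log\eta_\xi(\xi')\Big)\,d\eta(\xi)\le\log D.$$
Equality holds exactly when almost every $\eta_\xi$ is uniform. By uniqueness of disintegration, this is equivalent to $\eta\circ R=\eta$, that is, to $\eta=\mu$. This proves (i). ∎

For the symmetric random walk and the zero potential, the annealed variational functional of [CRV] is $h_\eta(F)-\log p$. So $\mu$ is also its unique maximizer, and the maximum is $h_{\rm top}(S)$.

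### (ii) The stationary measure

A $C^2$ expanding map is Ruelle-expanding, by the inverse function theorem and compactness. Let $m$ be normalized volume, put $J_w=|\det Dg_w|$, and define
$$Ph(x)=\frac1p\sum_i\sum_{g_iy=x}\frac{h(y)}{J_i(y)}.$$
By change of variables, $Ph$ is the density of $\frac1p\sum_i(g_i)_*(hm)$. So $P$ preserves integrals and does not increase $L^1$ norms. Its fixed probability densities are exactly the stationary densities.

**Existence.** Put $b=\max_i\operatorname{Lip}(\log J_i)/(1-\rho)$. By the chain rule and Lemma 1(a), every function $\log J_w\circ\varphi_y$ is $b$-Lipschitz.

Let $h$ be a positive Lipschitz probability density, and suppose that $\rho^n\operatorname{Lip}(\log h)\le1$. Comparing the sums $P^nh(x)=p^{-n}\sum_{|w|=n}\sum_{g_wy=x}h(y)/J_w(y)$ term by term gives
$$P^nh(x')\le e^{(b+1)d(x,x')}P^nh(x)\qquad\text{when }d(x,x')<r.$$
Following chains and using $\int P^nh\,dm=1$, we obtain
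$$\kappa\le P^nh\le\kappa^{-1},\qquad\text{where }\kappa=e^{-(b+1)\ell r}. \tag{8}$$

In particular, the functions $P^n1$ are uniformly bounded and uniformly Lipschitz. By Arzelà–Ascoli, a subsequence of $H_n=\frac1n\sum_{j<n}P^j1$ converges uniformly to a Lipschitz density $H\ge\kappa$. Since $PH_n-H_n=(P^n1-1)/n\to0$, we have $PH=H$. Thus $Hm$ is stationary.

**Uniqueness.** For $\psi\in L^1(m)$, let $\alpha(\psi)$ be the limit of the nonincreasing sequence $\|P^n\psi\|_1$. The lower bound in (8) gives $\alpha(h-h')\le2(1-\kappa)$ for positive Lipschitz probability densities $h,h'$. By $L^1$ approximation, the same holds for all probability densities.

If $\int\psi\,dm=0$, splitting $\psi$ into positive and negative parts now gives $\alpha(\psi)\le(1-\kappa)\|\psi\|_1$. Apply this to $P^j\psi$ and let $j\to\infty$. We get $\alpha(\psi)\le(1-\kappa)\alpha(\psi)$, so $\alpha(\psi)=0$.

Hence $P^nh\to H$ in $L^1$ for every probability density $h$, and $H$ is the only stationary density. ∎
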